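# A short proof for vertex-fault-tolerant additive spanners, with optimal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parter proved that every $n$-vertex graph has a $+2$ spanner with $\tilde O(n^{5/3})$ edges and a $+6$ spanner with $\tilde O(n^{3/2})$ edges, each tolerating one vertex failure. We give one short, self-contained proof of both theorems. It yields additive error $+2$ with at most $7n^{3/2}$ edges, which is optimal up to the constant.

## 1. Introduction

Graphs are simple, undirected and unweighted. We write $d_G$ for distance in $G$, $|P|$ for the length of a walk $P$, and $P[x,y]$ for a subpath. A spanning subgraph $H$ of $G$ is a *vertex-fault-tolerant (VFT) $+\beta$ spanner* if
$$d_{H-v}(s,t)\le d_{G-v}(s,t)+\beta\qquad\text{for every vertex } v \text{ and all } s,t\ne v .$$

### Previous results

The main results of Parter [1, Theorems 1.1 and 1.2] are the first two rows below. The next two rows are the best earlier bounds known to me.

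| Error | Edges | Source | Tools used besides clustering |
|---|---|---|---|
| $+2$ | $\tilde O(n^{5/3})$ | Parter [1] | multi-source fault-tolerant BFS structures [2] |
| $+6$ | $\tilde O(n^{3/2})$ | Parter [1] | classification of replacement paths, path buying |
| $+2$ | $O(n^{5/3})$ | Bilò et al. [3] | the structures of [2] |
| $+4$ | $O(n^{3/2}\sqrt{\log n})$ | Bilò et al. [3] | an ordinary $+2$ spanner [4], augmented by a heavy-path construction [5, 6] |

Other routes go through the sourcewise preservers of [7], for $+2$ with $\tilde O(n^{5/3})$ edges, and the subset preservers of [8], for $+4$ with $\tilde O(n^{3/2})$ edges.

### What is new

**Theorem 1.** *Every $n$-vertex graph has a VFT $+2$ spanner with at most $7n^{3/2}$ edges. It can be constructed deterministically in polynomial time.*

Theorem 1 implies every row of the table. It also implies Parter's $+4$ bound for a source set $S$ [1, Lemma 4.1], because $\max\{|S|n,(n/|S|)^3\}\ge n^{3/2}$. To my knowledge, no bound of $o(n^{5/3})$ was known for error $+2$.

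The size is optimal up to the constant, even without faults. The incidence graph of a projective plane has $\Theta(n^{3/2})$ edges and girth $6$, so a $+2$ spanner must keep all its edges.

Sections 2 and 3 contain the whole proof. It consists of a greedy choice of centres and two inductions on path length, and it invokes no outside result. It replaces both earlier lines of argument, and needs no path buying, heavy paths, detour packing, sampling or tie-breaking. The size bound is immediate, because each centre selects at most six edges per vertex.

**The idea.** Earlier $+2$ constructions preserve all distances from the centres after every fault, which is provably expensive [2]. We ask a centre to match only the walks that avoid a certain tree segment ending at the fault. If the path we want to approximate meets that segment, a centre at its other end lets us reach the meeting point with no error, and we continue by induction.

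The greedy choice of centres is from [3]. Keeping only the last edges of replacement paths is from [2]. Preferring paths that leave the tree early is also a standard device for fault-tolerant BFS structures.

Section 4 has three complements: edge faults, a still shorter argument for the $+6$ bound alone, and Parter's remaining sourcewise theorem. The proof of that last theorem follows [5], and I claim no novelty for it.

Throughout we assume that $G$ is connected, since components can be treated separately.

## 2. Six edges per vertex

Fix a root $z$ and any BFS tree $T=T_z$, and let $\operatorname{depth}(y)=d_G(z,y)$. Every vertex counts as its own ancestor. If $x$ is an ancestor of $y$, the tree path $T[x,y]$ is a shortest path of $G$.

For $i\ge1$, an ***$i$-detour to $y$*** is a $z$–$y$ walk in $G$ that avoids all proper ancestors of $y$ of depth at least $i$. An $i$-detour is also a $j$-detour for every $j\ge i$.

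Call $y$ ***marked*** if it has a $2$-detour of length at most $\operatorname{depth}(y)+2$. Every vertex of depth at most $2$ is marked, as its tree path shows.

For $v\ne z$, let $m(v)$ be the depth of the deepest marked ancestor of $v$. Let $X_v$ be the vertex set of the tree path from that ancestor to $v$. Thus $v\in X_v$ and $z\notin X_v$. If $v$ has depth $1$ then $X_v=\{v\}$, and otherwise $m(v)\ge2$.

For each $y\ne z$, choose up to five walks:

* **(a)** a shortest $1$-detour to $y$ and a shortest $m(y)$-detour to $y$, each if it exists;
* **(b)** for each $k\in\{0,1,2\}$, an $i$-detour to $y$ of length at most $\operatorname{depth}(y)+k$, with $i$ as small as possible.

The walks in (b) exist, because the tree path is a $\operatorname{depth}(y)$-detour. Let $F_z$ consist of $T$ and the last edges of all chosen walks. It has at most $6n$ edges. It is computable in polynomial time, since a shortest $i$-detour to $y$ is found by one BFS.

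**Lemma 2.** *Let $v\ne z$. If a $z$–$y$ walk $Q$ in $G$ avoids $X_v$, then $d_{F_z-v}(z,y)\le |Q|$.*

*Proof.* We use induction on $|Q|$, and may assume that $Q$ is a shortest $z$–$y$ path in $G-X_v$.

If $v$ is not an ancestor of $y$, use $T[z,y]$. This includes the case $|Q|=0$. So let $v$ be an ancestor of $y$; it is a proper ancestor because $v\in X_v$. If $Q$ contains an inner vertex $w$ of $T[v,y]$, apply induction to $Q[z,w]$ and append the shortest path $T[w,y]$.

Otherwise $Q$ is an $m(v)$-detour to $y$. It now suffices to find, among the walks chosen for $y$, an $m(v)$-detour $Q'$ with $|Q'|\le|Q|$. Indeed, such a walk avoids $X_v$, its last edge lies in $F_z-v$, and induction applies to the rest of it.

If $m(v)=1$ or $m(v)=m(y)$, rule (a) supplies $Q'$.

Otherwise $m(v)\ge2$, and the deepest marked ancestor $g$ of $y$ lies strictly below $v$. So $X_v$ consists of proper ancestors of $g$ of depth at least $2$. The $2$-detour that marks $g$, followed by $T[g,y]$, therefore avoids $X_v$ and has length at most $\operatorname{depth}(y)+2$. Hence $|Q|=\operatorname{depth}(y)+k$ for some $k\in\{0,1,2\}$. For this $k$, the path $Q$ was a candidate in rule (b), so the chosen walk is an $i$-detour with $i\le m(v)$ and length at most $|Q|$. Take it as $Q'$. ∎

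## 3. Proof of Theorem 1

**Construction.** Start with an empty set $Z$ of centres. Call a vertex *covered* if it has at least two neighbours in $Z$. While some vertex outside $Z$ has at least $3\sqrt n$ uncovered neighbours, add it to $Z$. At the end, let
$$H=\bigcup_{z\in Z}F_z\ \cup\ \{\text{edges with an uncovered endpoint}\}.$$
Every edge at a centre $z$ lies in $T_z$, and hence in $H$.

**Size.** Let $N(x)$ be the neighbourhood of $x$. Each step raises $\sum_x\min\{2,|N(x)\cap Z|\}$ by at least $3\sqrt n$. This sum never exceeds $2n$, so $|Z|\le\frac23\sqrt n$, and the graphs $F_z$ have at most $4n^{3/2}$ edges in total. Every other edge of $H$ joins a vertex outside $Z$ to one of its fewer than $3\sqrt n$ uncovered neighbours. So $H$ has at most $7n^{3/2}$ edges.

**Error.** Fix $v$, and let $P$ be a shortest $s$–$t$ path in $G-v$. We prove $d_{H-v}(s,t)\le|P|+2$ by induction on $|P|$. The case $|P|=0$ is trivial.

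If $s$ or $t$ is uncovered, the edge of $P$ at that end lies in $H$, and induction applies to the rest of $P$. Otherwise choose centres $a,b\ne v$ adjacent to $s$ and $t$ respectively.

The path from $s$ to $b$ in $T_b$ has length at most $|P|+1$. If it avoids $v$, append the edge $bt$ and we are done. If it does not, its initial part $R$ is a shortest $s$–$v$ path of $G$ that lies in $H$.

From now on, depths, ancestors, marks and $X_v$ refer to the root $a$.

*Case 1: $P$ avoids $X_v$.* Apply Lemma 2 to the edge $as$ followed by $P$. It gives $d_{H-v}(a,t)\le|P|+1$. Adding the edge $sa$ finishes this case.

*Case 2: $P$ contains a vertex $w\in X_v$.* Since $w\ne v$, we have $\operatorname{depth}(w)\ge m(v)\ge2$. In particular $w\ne s$.

Let $g$ be the first vertex of $R$ that is an ancestor of $v$ of depth at least $2$. It exists because $v$ is such a vertex. The edge $as$ followed by $R[s,g]$ is a $2$-detour to $g$, of length
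$$1+d_G(s,g)\le \operatorname{depth}(g)+2 .$$
So $g$ is marked, and therefore $T_a[g,v]$ contains all of $X_v$, including $w$.

In $R$, replace $R[g,v]$ by $T_a[g,v]$. The result is again a shortest $s$–$v$ path of $G$ lying in $H$, and it visits $w$ before $v$. Hence $d_{H-v}(s,w)=d_G(s,w)\le|P[s,w]|$. Since $w\neq s$, induction gives $d_{H-v}(w,t)\le|P[w,t]|+2$. Adding the two bounds completes the proof. ∎

## 4. Complements

### 4.1 Edge faults

For one edge fault and error $+2$, the earlier bound was also $O(n^{5/3})$ [3].

**Proposition 3.** *After adding at most $n|Z|$ edges, $H$ also satisfies $d_{H-e}(s,t)\le d_{G-e}(s,t)+2$ for every edge $e$ and all $s,t$.*

*Proof.* Fix a root $z\in Z$. For $v\ne z$, let $e_v$ be the tree edge from $v$ to its parent, and let $G_v=G-e_v-(X_v\setminus\{v\})$. Add the last edge of a shortest $z$–$v$ path in $G_v$, if there is one. We claim that
$$d_{H-e_v}(z,y)\le d_{G_v}(z,y)\quad\text{for every descendant } y \text{ of } v.\tag{1}$$
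For $y=v$, apply Lemma 2 to the chosen path without its last edge. For other $y$, take a shortest $z$–$y$ path in $G_v$. If it avoids $v$, apply Lemma 2. If it contains $v$, use the case $y=v$ and append $T_z[v,y]$.

Now repeat the induction of Section 3 for a shortest $s$–$t$ path $P$ in $G-e$, choosing $a,b$ with $sa\ne e$ and $tb\ne e$. We are done if $T_a[a,t]$ or $T_b[b,s]$ avoids $e$. Otherwise, for the root $a$, we have $e=e_v$ with $v$ an ancestor of $t$, and $T_b$ contains a shortest $s$–$v$ path $R$.

If $P$ avoids $X_v\setminus\{v\}$, argue as in Case 1, using (1). Otherwise Case 2 applies unchanged: its $s$–$w$ path avoids $v$, and hence avoids $e$. ∎

### 4.2 A shortcut to the +6 bound

If only [1, Theorem 1.2] is wanted, the following argument avoids Section 2 altogether. The branch vertices it uses also appear in Parter's size analysis.

Give the $j$-th edge length $1+2^{-j}$. Shortest paths are then unique in every subgraph, and still have the fewest edges. Let $\pi(x,y)$ be the shortest $x$–$y$ path in $G$.

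Choose $Z$ as in Section 3, and keep all edges with an uncovered endpoint. For each $y$, the paths $\pi(z,y)$ with $z\in Z$ form a tree. Let $K_y$ consist of $Z$ and the vertices of degree at least $3$ in this tree, so $|K_y|\le2|Z|$. For every $y$, keep:

1. the path $\pi(z,y)$, for each $z\in Z$;
2. the last edge of the shortest $k$–$y$ path with no inner vertex in $K_y$, for each $k\in K_y\setminus\{y\}$ that has such a path;
3. two edges from $y$ to $N(z)$, or all of them if there are fewer, for each $z\in Z$.

Rule 1 keeps one tree per centre. So the rules keep at most $5n|Z|$ edges, and the total is $O(n^{3/2})$.

**Claim.** *For centres $a,b\ne v$, at most one edge of the shortest $a$–$b$ path $P$ in $G-v$ is not kept.*

*Proof.* Let $xy$ be the first missing edge, with $x$ before $y$. Then $v$ lies on both $\pi(a,b)$ and $\pi(a,y)$, since otherwise rule 1 would keep $xy$.

Suppose that $v\in K_y$, and let $k$ be the last vertex of $P[a,x]$ in $K_y$. All $k$–$y$ paths with no inner vertex in $K_y$ avoid $v$, so $P[k,y]$ is the shortest of them, and rule 2 keeps $xy$. Hence $v\notin K_y$.

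If $v$ also lay on $\pi(b,y)$, then $\pi(v,a)$, $\pi(v,b)$ and $\pi(v,y)$ would leave $v$ by three different edges, giving $v\in K_y$. So $\pi(y,b)$ avoids $v$. It therefore equals $P[y,b]$, which is kept. ∎

If $xy$ is missing, then $x$ is covered and has a neighbour $z\in Z\setminus\{v\}$. Rule 3 kept two edges from $y$ to $N(z)$, and one of them leads to some $x'\ne v$. Replacing $xy$ by the walk $x,z,x',y$ shows that surviving centres have error at most $2$.

For a general pair $s,t$, strip uncovered ends as in Section 3, and then step to adjacent centres $a,b\neq v$. The two steps cost $2$, and $d_{G-v}(a,b)\le d_{G-v}(s,t)+2$. The total error is at most $6$. ∎

### 4.3 The sourcewise theorem

Parter's Theorem 1.3 gives error $+8$ from $\tilde O(n^{1/3})$ sources with $\tilde O(n^{4/3})$ edges. It does not follow from Theorem 1. Bilò, Gualà, Leucci and Proietti improved the error to $+6$. For completeness, here is a direct version of their argument.

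**Proposition 4** ([5], building on [6]). *Let $A\subseteq G$ satisfy $d_A\le d_G+\beta$ for all pairs, and let $S$ be a set of vertices. In polynomial time one can add $O(|S|n\log n)$ edges to $A$ so that the result $H$ satisfies $d_{H-v}(s,t)\le d_{G-v}(s,t)+\beta$ whenever $s\in S$ and $s,t\ne v$.*

*Proof.* For each $s\in S$, add a BFS tree $T$ rooted at $s$. This handles the failure of a leaf of $T$. For every other $v\ne s$, let $h$ be a child of $v$ with a largest subtree $D$, and let $B$ be a BFS tree from $s$ in $G-v$. Add the following edges, where they exist:

* the $B$-parent edge of each proper $T$-descendant of $v$ outside $D$;
* the first edge entering $D$ on the $B$-path to $h$.

A vertex receives an edge of the first kind from at most $\log_2n$ ancestors, because the subtree size at least doubles at each of them. This gives the size bound.

Call $u$ *exact* if $d_{H-v}(s,u)=d_{G-v}(s,u)$. Non-descendants of $v$ are exact because of $T$. By induction along $B$, so is every vertex whose $B$-path avoids $D$. Hence $h$ is exact: the first vertex of $D$ on its $B$-path is exact, and $T$ joins that vertex to $h$ by a shortest path.

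We prove the bound for $t$ by induction along $B$. If $t\notin D$, then $t$ is exact or its $B$-parent edge is in $H$, and we are done. So let $t\in D$, let $P$ be its $B$-path, and let $xy$ be the first edge of $P$ entering $D$. Let $W$ be a shortest $x$–$t$ path in $A$. Since $|W|\le|P[x,t]|+\beta$, it suffices to show that $d_{H-v}(s,t)\le|P[s,x]|+|W|$.

If $W$ avoids $v$, this holds because $x$ is exact. Otherwise
$$|W|\ge d_G(y,v)-1+d_G(v,t)=1+d_G(y,h)+d_G(h,t).$$
Since $h$ is exact, and the tree paths from $h$ to $y$ and to $t$ avoid $v$,
$$d_{H-v}(s,t)\le |P[s,x]|+1+d_G(y,h)+d_G(h,t)\le|P[s,x]|+|W|.\qquad∎$$

Every graph has an ordinary, fault-free $+6$ spanner with $O(n^{4/3})$ edges, computable in polynomial time [9]. Taking it as $A$ gives error $+6$ with $O(n^{4/3}+|S|n\log n)$ edges, which implies [1, Theorem 1.3]. This is the only outside theorem used in any of our upper bounds.
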